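\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pp}{{\sf P}}
\newcommand{\E}{{\sf E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\SAME}{\mathrm{SAME}}
\newcommand{\SIDE}{\mathrm{SIDE}}
\newcommand{\LOW}{\mathrm{LOW}}
\newcommand{\HIGH}{\mathrm{HIGH}}

\title{EMSO(FO$^2$) convergence law fails for random graphs of unbounded average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We construct one existential monadic second order sentence with 2 first order variables whose probability on $G(n,p)$ has lower limit $0$ and upper limit $1$ for every monotone sequence $p=p(n)$ such that $np(1-p)$ is unbounded. In particular, the average degree may grow arbitrarily slowly. As a consequence, we find all monotone sequences $p$ for which $G(n,p)$ obeys the EMSO(FO$^2$) 0-1 law. They are exactly those for which the full monadic second order 0-1 law holds.

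\section{Introduction}

{\it Monadic second order} (MSO) logic describes a graph by means of adjacency $\sim$ and equality. It has quantifiers over vertices (first order, or FO, variables) and over sets of vertices (monadic variables); see~\cite{Libkin}. A sentence is {\it existential} (EMSO) if it has the form $\exists X_1\ldots\exists X_k\,\theta$, where $\theta$ has no set quantifiers. It belongs to EMSO(FO$^2$) if $\theta$ uses only two FO variables, which may be quantified repeatedly. For instance,
$$
\exists X\ \forall x\forall y\quad x\sim y\Rightarrow[X(x)\Leftrightarrow\neg X(y)]
$$
defines bipartite graphs. Let $G(n,p)$ be the binomial random graph on $[n]=\{1,\ldots,n\}$ (see~\cite{Janson}). It obeys the {\it convergence law} for a logic if $\Pp(G(n,p)\models\varphi)$ has a limit for every sentence $\varphi$ of this logic, and the {\it 0-1 law} if, in addition, each limit is $0$ or $1$.\\

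The graph $G(n,1/2)$ obeys the FO 0-1 law~\cite{Fagin,Glebskii}. Its convergence law was refuted for MSO by Kaufmann and Shelah~\cite{KS}, for EMSO by Le Bars~\cite{LeBars}, and for EMSO(FO$^2$) by Popova and Zhukovskii~\cite{PZ}, who also treated a dense set of constants $p$. Akhmejanova and Zhukovskii~\cite{AZ} found one EMSO(FO$^2$) sentence that works for all constant $p\in(0,1)$: its probability tends to $0$ along one subsequence and stays away from $0$ along another. For $p=n^{-\alpha}$, $0<\alpha<1$, non-convergence was proved for MSO by Tyszkiewicz~\cite{Tysz} and for EMSO by Egorova and Zhukovskii~\cite{EZ}. The sentences in~\cite{EZ} have many FO variables and depend on the distance from $\alpha$ to $1$. We show that one sentence with two FO variables suffices in the whole range of unbounded average degree, and that the oscillation is as large as possible.

\begin{theorem}\label{th:main}
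There is an EMSO(FO$^2$) sentence $\varphi$ such that, for every monotone sequence $p=p(n)$ with $\sup_n np(1-p)=\infty$,
\begin{equation}\label{eq:main}
\liminf_{n\to\infty}\Pp(G(n,p)\models\varphi)=0,\qquad\limsup_{n\to\infty}\Pp(G(n,p)\models\varphi)=1.
\end{equation}
\end{theorem}

Constant sequences are monotone, so this strengthens the theorem of~\cite{AZ}. It also applies, for example, to $p=1/\ln\ln n$, $p=(\ln n)^2/n$ and $p=(\ln\ln n)/n$. Together with known facts about very sparse graphs~\cite{OZ}, it settles the 0-1 law for all monotone $p$. Since we can pass to the complement graph, it is enough to consider $p\le1/2$.

\begin{corollary}\label{cor}
Let $p=p(n)\le1/2$ be monotone. The following are equivalent:
\begin{itemize}
\item[(i)] $G(n,p)$ obeys the EMSO(FO$^2$) 0-1 law;
\item[(ii)] $np\to0$ and, for each integer $k\ge2$, either $n^kp^{k-1}\to0$ or $n^kp^{k-1}\to\infty$;
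\item[(iii)] $G(n,p)$ obeys the MSO 0-1 law.
\end{itemize}
\end{corollary}

In a wide range we need no assumption on the regularity of $p$. Below, $\log$ is the binary logarithm and $\log^{(j)}$ is its $j$-th iterate.

\begin{theorem}\label{th:any}
There is an EMSO(FO$^2$) sentence $\psi$ that satisfies~(\ref{eq:main}) for every sequence $p=p(n)$ such that $(\log^{(j)}n)/n\le p\le(\ln n)^{-3}$ for some fixed $j$ and all large $n$.
\end{theorem}

Let us describe the sentence $\varphi$. It is $\varphi_0\vee\overline{\varphi_0}$, where $\overline{\varphi_0}$ says that the complement graph satisfies
\begin{equation}\label{eq:sentence}
\varphi_0=\SIDE\wedge\bigl[(\LOW\wedge\psi)\vee(\HIGH\wedge\chi)\bigr].
\end{equation}
The sentences $\SIDE$, $\LOW$ and $\HIGH$ roughly locate $p$. The sentence $\chi$ serves dense graphs. It asks for a cyclic sequence of sets, each determined by the previous one, and the existence of such a sequence depends on whether a certain real number is close to an integer. This way of using the integrality of set sizes comes from Le Bars' work on kernels~\cite{LeBars2} and from~\cite{AZ,PZ}.

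The main work lies in the sentence $\psi$, which serves sparse graphs. When $np$ grows slowly, a single vertex has no visible effect, and integers must come from elsewhere. We obtain them from a covering problem: a suitable set $S$ can be covered by the neighborhoods of about $|S|/j$ vertices, and no fewer, where $j$ is an integer. We also show that two variables suffice to compare sizes of sets with growing precision. This lets $\psi$ verify a solution of a Diophantine equation and so detect a very slowly oscillating function of $np$. The idea of deriving non-convergence from a short initial segment of arithmetic goes back to~\cite{KS,SS}.

Section~\ref{sec:aux} contains notation and basic estimates. We study $\chi$ in Section~\ref{sec:dense}, $\psi$ in Section~\ref{sec:sparse}, and the other three sentences in Section~\ref{sec:tests}. Sequences of small and large probabilities are chosen in Section~\ref{sec:final}.\\

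{\it Remark.} We do not settle the convergence law for $G(n,c/n)$ with large constant $c$, nor for arbitrary non-monotone sequences outside the range of Theorem~\ref{th:any}. The two questions are related. If $G(n,c/n)$ obeys the EMSO(FO$^2$) convergence law for arbitrarily large $c$, then a diagonal argument gives a sequence $p$ with $np\to\infty$ and $p\to0$ that obeys it too. So monotonicity cannot be removed from Theorem~\ref{th:main} without disproving the law for all large constant average degrees.

\section{Auxiliary lemmas}\label{sec:aux}

For a set of vertices $A$, let $N(A)$ be the set of vertices with a neighbor in $A$. Let $C(A)$ be the set of vertices adjacent to all of $A$, so that $C(\varnothing)=[n]$. Call $A$ {\it thin} if it induces a bipartite graph, and {\it thick} if $[n]\setminus(A\cup N(A))$ is thin. Supersets of thick sets are thick.

Any set built from monadic variables by $N$, $C$ and Boolean operations is definable with two FO variables. In EMSO(FO$^2$) we can say that such a set is empty, non-empty, thin, thick or a singleton, and therefore that it has a given constant size. The logic is closed under $\wedge$, $\vee$, existential quantification over sets, passing to the complement graph, and restriction to the subgraph induced by a definable set. All sentences below are built by these rules.

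Asymptotic statements refer to an arbitrary sequence of pairs $(n,p)$ with $n\to\infty$ that satisfies the stated hypotheses, so they are uniform. We write a.a.s.\ for ``with probability tending to 1''. Put
$$
q=1-p,\qquad L=\ln n,\qquad \rho=\log(1/q),\qquad d=\rho n,\qquad M=\log d.
$$
For $p\le0.9$ we have $p\le\rho\le4p$. The {\it weight} of $A$ is $w(A)=\rho|A|$. Thus a vertex outside a fixed set $A$ has no neighbor in $A$ with probability $2^{-w(A)}$. If $|A|$ is binomial and $\E w(A)=\mu$, the Chernoff bound gives
\begin{equation}\label{eq:ch}
\Pp(|w(A)-\mu|\ge x)\le2\exp\left(-\frac{x^2}{\rho(2\mu+x)}\right).
\end{equation}
We also use that a set of weight $y$ has at most $(ey/x)^{x/\rho}$ subsets of weight at most $x\le y$. Finally, a fixed set of weight $o(1)$ is a.a.s.\ thin, because its expected number of cycles is $o(1)$.

\begin{lemma}\label{lm:thin}
Let $p\le0.9$ and $d\to\infty$, and fix $U\subset[n]$ with $|U|\ge n/2$. With probability at least $1-e^{-M/\rho}$, every thin set has weight less than $8M$, and every $A$ for which $U\setminus(A\cup N(A))$ is thin has weight greater than $M-3\log M$.
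\end{lemma}

\begin{proof}
For $t=\lceil4M/\rho\rceil$, the expected number of independent $t$-sets is at most $(d\,2^{-\rho(t-1)/2})^t\le(4/d)^t\le e^{-t}$. This gives the first claim. If $w(A)\le M-3\log M$, then $U\setminus(A\cup N(A))$ has expected weight at least $M^3/3$. By~(\ref{eq:ch}), its weight is less than $8M$ with probability $e^{-\Omega(M^3/\rho)}$. There are $e^{O(M^2/\rho)}$ such sets $A$.
\end{proof}

Let $Z_1,\ldots,Z_r$ be disjoint sets of size at most $20L$, where $r$ is a constant. A {\it cell} is an intersection $F$ of some of the sets $C(Z_i)$, $N(Z_i)$, $[n]\setminus N(Z_i)$. Let $\mu(F)$ be $n$ times the probability that a given vertex outside $\bigcup Z_i$ lies in $F$.

\begin{lemma}\label{lm:cell}
\begin{itemize}
\item[(a)] A.a.s.\ $\mu(F)/2-L^3\le|F|\le2\mu(F)+L^3$ for all $Z_1,\ldots,Z_r$ and all cells $F$.
\item[(b)] If the $Z_i$ are fixed, $F$ involves only sets $C(Z_i)$ and $N(Z_i)$, and $\mu(F)\ge L^2/p$, then a.a.s.\ $F$ is thick.
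\item[(c)] If $p\le L^{-3}$ and $np\to\infty$, then a.a.s.\ every thick set has at least $1/p$ vertices, and $|Z|\le L$ whenever $C(Z)$ is thick.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The size of $F\setminus\bigcup Z_i$ is binomial with mean $\mu(F)-O(L)$. So the claim fails for a given cell with probability $e^{-\Omega(L^3)}$, and there are $e^{O(L^2)}$ cells.

(b) Fix a vertex $v$. For $u\notin\{v\}\cup\bigcup Z_i$, the events $\{u\in F,\ u\sim v\}$ are independent. By Harris' inequality, each has probability at least $p\mu(F)/n$. Hence $\Pp(v\notin N(F))\le e^{-L^2/2}$, and a.a.s.\ $N(F)=[n]$.

(c) The first claim follows from Lemma~\ref{lm:thin}. The second follows from the first, since for $t=\lceil L\rceil$ the expected number of copies of $K_{t,t}$ is at most $n^{2t}p^{t^2}=o(1)$.
\end{proof}

\section{Dense graphs}\label{sec:dense}

Let $\ell$ be a large constant and $m=\binom{\ell}{2}$. Take distinct vertices $c_1,\ldots,c_\ell$ and number their pairs. For $i\in[m]$, the {\it layer} $V_i$ consists of those other vertices whose neighbors among $c_1,\ldots,c_\ell$ form exactly the $i$-th pair. Let $V_0$ be the set of vertices that lie in no layer and differ from all $c_j$. For $z\in V_0$ and $X_0\subset V_m$, define
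\begin{equation}\label{eq:process}
X_1=V_1\cap C(X_0\cup\{z\}),\qquad X_i=V_i\cap C(X_{i-1}),\quad 2\le i\le m.
\end{equation}
The sentence $\chi$ says that, for some $c_1,\ldots,c_\ell,z,X_0$, all $X_i$ are non-empty and $X_m=X_0$.

Put $\nu=np^2q^{\ell-2}$ and $b=\ln(1/p)$. Define $\kappa=\kappa(n,p)$ by $\nu p^\kappa=\kappa$, that is,
\begin{equation}\label{eq:kappa}
b\kappa+\ln\kappa=\ln\nu.
\end{equation}
Let $\|\kappa\|$ be the distance from $\kappa$ to the nearest integer.

\begin{proposition}\label{pr:dense}
There are constants $\ell$ and $\eta>0$ such that, for $L^{-300}\le p\le0.9$, the sentence $\chi$ is a.a.s.\ false if $\|\kappa\|\ge0.1$, and a.a.s.\ true if $\lceil\kappa\rceil-\kappa\le\eta$.
\end{proposition}

In this range $0.105\le b\le300\ln L$ and $b\kappa=(1+o(1))L$. Set $\gamma=10^{-3}$.

\subsection{Expectation}

A.a.s., for all choices of $c_1,\ldots,c_\ell$, all layers have size $\nu\pm\nu^{2/3}$. Fix $c_1,\ldots,c_\ell$, expose the edges meeting them, and assume that the layers have such sizes.

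For fixed $z$ and $X_0$, the steps of~(\ref{eq:process}) use disjoint sets of pairs of vertices. So $|X_0|,\ldots,|X_m|$ is a Markov chain. Given $X_1,\ldots,X_{m-1}$, the law of $X_m$ is invariant under permutations of $V_m$. Summing over all $X_0$ of size $k_m$, we obtain
\begin{equation}\label{eq:first}
\E\,\#\{X_0:\ X_m=X_0,\ |X_i|=k_i\text{ for }i\in[m]\}=\Pp(|X_i|=k_i\text{ for }i\in[m]),
\end{equation}
where the chain on the right starts from any fixed set of size $k_m$.

\subsection{Small probabilities}

Let $\|\kappa\|\ge0.1$. We claim that, for an absolute constant $\varepsilon>0$, for $1\le i\le m-3$ and given any $X_i$, the sets $X_{i+1},X_{i+2},X_{i+3}$ are all non-empty with probability at most $n^{-\varepsilon}$.

Given $|X_i|=k$, the size of $X_{i+1}$ is binomial with mean $\mu=(1+o(1))\kappa p^{k-\kappa}$. Let $x$ be an integer with $|x-\kappa|\le\gamma\kappa$, and let $y=\ln(\mu/x)$. Since $|k-\kappa|\ge0.1$, we have $|y|\ge b/20>0.005$. Therefore
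$$
\Pp(|X_{i+1}|=x\mid X_i)\le e^{-\mu}(e\mu/x)^x=e^{-x(e^y-1-y)}\le e^{-\Omega(\kappa b)}=n^{-\Omega(1)},
$$
with absolute implied constants. There are $O(L)$ such $x$. So, up to probability $n^{-\Omega(1)}$, the set $X_{i+1}$ is either {\it small} (of size less than $(1-\gamma)\kappa$) or {\it large} (of size greater than $(1+\gamma)\kappa$). The successor of a small set has expected size at least $n^{\gamma-o(1)}$, and so is large with probability at least $1-1/n$. The successor of a large set has expected size at most $n^{-\gamma+o(1)}$, which bounds the probability that it is non-empty. The claim follows.

Now sum~(\ref{eq:first}) over positive $k_1,\ldots,k_m$, and then over $z,c_1,\ldots,c_\ell$. If $\ell$ is large enough, then
$$
\Pp(G(n,p)\models\chi)\le o(1)+n^{\ell+2-\varepsilon\lfloor(m-1)/3\rfloor}=o(1).
$$

\subsection{Large probabilities}

Let $\eta=\gamma/(2m)$ and $k=\lceil\kappa\rceil\le\kappa+\eta$. Put $k_1=\ldots=k_{m-1}=k$ and $k_m=k-1$. Let $\xi$ count the pairs $(z,X_0)$ with $X_m=X_0$ and $|X_i|=k_i$ for all $i\in[m]$. For such a pair, each step of~(\ref{eq:process}) takes the common neighbors of $k$ vertices. By~(\ref{eq:first}),
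$$
\E\xi=|V_0|\,\Pi,\qquad\Pi=\prod_{i=1}^m\pi_i,\qquad\pi_i=\Pp\bigl(\mathrm{Bin}(|V_i|,p^k)=k_i\bigr).
$$
Here $|V_0|=\Theta(n)$, and $|V_i|p^k=ke^y$ with $-\eta b-o(1)\le y\le o(1)$. Stirling's formula gives
$$
\pi_i=e^{-k(e^y-1-y)+O(\ln L)}\ge n^{-\eta-o(1)},\qquad\Pi\ge n^{-\gamma/2-o(1)}.
$$

To bound $\E\xi^2$, run~(\ref{eq:process}) from both $(z,X_0)$ and $(z',X_0')$, and let $r_i=|X_i\cap X_i'|$. Pairs of $(k-1)$-subsets of $V_m$ with a given intersection size form one orbit under permutations of $V_m$. So, as in~(\ref{eq:first}), the contribution of $(z,z')$ is a sum of products of $m$ transition probabilities, taken over all $r_0,\ldots,r_m$ with $r_0=r_m\le k-1$. If $z=z'$, this sum is at most $k\Pi$.

Let $z\ne z'$. Disjoint sets have independent common neighborhoods in the next layer, so the term with all $r_i=0$ is at most $\Pi^2$. In general, $r_i$ vertices of $X_i$ must be adjacent to $k-r_{i-1}$ further vertices. Thus the $i$-th transition probability is at most
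$$
\pi_i\min\{1,\beta_i\},\qquad\text{where }\ \beta_i=\binom{k}{r_i}p^{(k-r_{i-1})r_i}.
$$
Suppose that not all $r_i$ are zero. If $r_1>(1-\gamma)k$, then $\beta_1\le(e/\gamma)^{\gamma k}p^{(1-\gamma)k}\le n^{-1/2}$, because $r_0<k$. Otherwise, let $r_i$ be the first non-zero entry of the list $r_2,\ldots,r_m,r_1$. Then $r_{i-1}\le(1-\gamma)k$, and $\beta_i\le(kp^{\gamma k})^{r_i}\le n^{-\gamma+o(1)}$. Consequently,
$$
\E\xi^2\le|V_0|^2\left(\Pi^2+(k+1)^mn^{-\gamma+o(1)}\Pi\right)+|V_0|k\Pi=(1+o(1))(\E\xi)^2.
$$
By Chebyshev's inequality, a.a.s.\ $\xi>0$. Proposition~\ref{pr:dense} is proved.

\section{Sparse graphs}\label{sec:sparse}

Let $\log^*z$ be the least $j$ with $\log^{(j)}z\le1$. Let $\cA$ be the set of positive integers $z$ for which $\lfloor\sqrt{\log^*z}\rfloor$ is even. Call an interval {\it accepting} if all its integers lie in $\cA$, and {\it rejecting} if none does. For every fixed $j$, there are arbitrarily large $x$ for which $[\log^{(j)}x,x]$ is accepting, and arbitrarily large $x$ for which it is rejecting.

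\begin{proposition}\label{pr:core}
There are an EMSO(FO$^2$) sentence $\psi_0$ and a constant $c$ with the following properties. Let $p\le n^{-1/6}$, $d\to\infty$ and $I(d)=[\log^{(c)}d,\log d]$.
\begin{itemize}
\item[(a)] If $I(d)$ is rejecting, then $\Pp(G(n,p)\models\psi_0)\le\exp(-p^{-0.9})$ for large $d$.
\item[(b)] If $I(d)$ is accepting, then a.a.s.\ $G(n,p)\models\psi_0$.
\end{itemize}
\end{proposition}

We prove this in Sections~\ref{sec:prog}--\ref{sec:large} and extend the range of $p$ in Section~\ref{sec:sub}. Under the hypotheses of the proposition, $\rho=(1+o(1))p/\ln2=O(d^{-1/5})$.

\subsection{Programs}\label{sec:prog}

A {\it program} is a finite list of constraints on non-negative real variables $x_1,\ldots,x_m$; we write $h$ for $x_1$. A constraint is either one of the equations
$$
x_i=x_j,\qquad x_i+x_j=x_k,\qquad x_i2^{-x_j}=x_k\qquad(i\ne j),
$$
or a {\it covering constraint} $\Cov(x_i,x_j)$. Put $\Lambda=M-2\log M$. We need two notions of solution.

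An {\it exact solution} has $h2^{10h}=\Lambda$, takes values in $[0,h]$ and satisfies all equations. Moreover, for each constraint $\Cov(\lambda,x)$ there is an integer $j$ with
\begin{equation}\label{eq:exact}
1\le j\le h^{0.1},\qquad2^{-h}\le\lambda\le1,\qquad M\lambda^{j-1}\ge h^{3j},\qquad x=(1+1/h)\lambda/j.
\end{equation}

An {\it approximate solution} has $M/2\le h2^{10h}\le2M$, takes values in $[0,h+1]$ and satisfies all equations up to an additive error $M^{-1/4}$. Moreover, for each constraint $\Cov(\lambda,x)$ and each integer $j\ge1$,
\begin{equation}\label{eq:approx}
\lambda\ge1/M\ \text{ and }\ M\lambda^j\le h^{-2}\quad\Longrightarrow\quad x\ge(1-1/h)\lambda/j-M^{-1/4}.
\end{equation}
In both cases $h=(0.1+o(1))\log M$ and $2^{-h}\ge M^{-0.1}$.

We use the following bounded form of the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}. It holds because that theorem is provable in $I\Delta_0+\exp$, as shown by Gaifman and Dimitracopoulos~\cite{GD}, and the provably total functions of this theory are bounded by iterated exponentials (Parikh's theorem, see~\cite{GD,Parikh}). Let $\exp^{(a)}$ be the $a$-th iterate of $x\mapsto2^x$.

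\begin{theorem}\label{th:dprm}
Let $\mathcal B$ be a Kalm\'ar elementary set of positive integers, for example one decidable in polynomial time. There are an integer polynomial $F$ and a constant $a$ such that $z\in\mathcal B$ if and only if $F(z,y_1,\ldots,y_r)=0$ for some positive integers $y_i$. When such $y_i$ exist, they can be chosen to be at most $\exp^{(a)}(z)$.
\end{theorem}

\begin{lemma}\label{lm:prog}
There are a program and a constant $c$ such that, for large $d$, the program has an exact solution if $I(d)$ is accepting, and has no approximate solution if $I(d)$ is rejecting.
\end{lemma}

\begin{proof}
Using auxiliary variables and copies of variables, we express
\begin{itemize}
\item $x\le y$ by $x+x'=y$;
\item $u=1$ by $h2^{-u}=y$ and $y+y=h$;
\item $u=\log x$, where $x\ge1$, by $x2^{-u}=1$;
\item $z=xy$, where $x\ge1$, by $u=\log x$ and $z2^{-u}=y$.
\end{itemize}
In an approximate solution, each such step multiplies the errors by at most $h^{O(1)}$. So relations obtained in a bounded number of steps hold up to $O(M^{-1/5})$.

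The {\it integer test} for a variable $z$ consists of the constraints
\begin{gather*}
z\ge1,\qquad D=z+10,\qquad g=\log h,\qquad f=\log D,\qquad10f\le g,\qquad(z+9)u=h,\\
v+4g=10u,\qquad\lambda=1\cdot2^{-v},\qquad x=(\lambda+\lambda2^{-g})2^{-f},\qquad\Cov(\lambda,x).
\end{gather*}
The equations say that $11\le D\le h^{0.1}$, $\lambda=h^42^{-10h/(D-1)}$ and $x=(1+1/h)\lambda/D$.

Let $z$ be an integer in $[1,h^{0.1}-10]$ and $h2^{10h}=\Lambda$. Then all auxiliary values lie in $[0,h]$. Also, (\ref{eq:exact}) holds with $j=D$, since $M\lambda^{D-1}\ge h^{4(D-1)}\ge h^{3D}$. So the test can be satisfied exactly.

Conversely, consider an approximate solution. Then $11-O(M^{-1/5})\le D\le2h^{0.1}$ and
$$
\lambda=(1+o(1))h^42^{-10h/(D-1)}\ge M^{-0.1},\qquad x=(1+1/h)\lambda/D+O(M^{-1/5}).
$$
Put $j=\lfloor D+h^{-1/2}\rfloor$, so that $j>D-1+h^{-1/2}$. We get
$$
\log(M\lambda^j)\le10h-\frac{10hj}{D-1}+O(j\log h)\le-\frac{10h^{1/2}}{D-1}+O(h^{0.1}\log h)\le-h^{0.4}.
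$$
Thus~(\ref{eq:approx}) applies and gives $(1+1/h)/D\ge(1-1/h)/j-O(M^{-0.1})$. Hence $D\le j+O(h^{-0.9})$. As $j\le D+h^{-1/2}$, the value of $z$ is within $2h^{-1/2}$ of a positive integer.

Now apply Theorem~\ref{th:dprm} to $\cA$, and introduce unknowns for the intermediate sums and products. We obtain a system of equations of the forms $z_i=1$, $z_i=z_j$, $z_i+z_j=z_k$, $z_iz_j=z_k$ in positive integers, which is solvable with a given $z_1$ if and only if $z_1\in\cA$. After increasing $a$, it then has a solution bounded by $\exp^{(a)}(z_1)$. Our program consists of this system, the integer tests for all $z_i$, and the constraint $z_1\ge\log^{(a+2)}h$. Set $c=a+5$, and note that $h=\Theta(\log\log d)$.

If $I(d)$ is accepting, take $z_1=\lceil\log^{(a+2)}h\rceil\in I(d)$. The system has a solution bounded by $\log h$, and it extends to an exact solution of the program.

Given an approximate solution, round each $z_i$ to the nearest integer. The rounded values satisfy the system up to $O(h^{0.1}h^{-1/2})=o(1)$, and therefore exactly. The rounded value of $z_1$ lies in $\cA\cap I(d)$, so $I(d)$ is not rejecting.
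\end{proof}

Fix this program. By adding and renumbering variables, we may assume that it contains the equations $x_i=x_1$ for $2\le i\le10$, and that each $x_i$ with $i>1$ is a summand in an equation $x_i+x_j=x_1$. Lemma~\ref{lm:prog} remains true.

\subsection{The sentence}

We represent the variables by weights of sets $T_i$. These sets are defined from much smaller ones, which will make a union bound over all of them possible.

A {\it frame} is a family of disjoint sets $W_{i,j}$, $0\le i\le m+3$, $1\le j\le8$. Their union $W$ is the {\it support} of the frame. Put
$$
T_i=\Bigl(\bigcap_{j=1}^8N(W_{i,j})\Bigr)\setminus(W\cup T_0\cup\ldots\cup T_{i-1}),\qquad T=\bigcup_iT_i,\qquad U=[n]\setminus(W\cup N(W)).
$$
Note that $T\cap U=\varnothing$. Write $t_i=w(T_i)$, $K=T_{m+1}$, $Q=T_{m+2}$ and $Q'=T_{m+3}$. For subsets of $T$, we define three formulas:
\begin{itemize}
\item $\UP(A)$ says that $U\setminus(B\cup N(B))$ is thin, where $B=U\setminus N(A)$;
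\item $\EQ(A)$ says that $\UP(A)$ holds and that $U\setminus N(A\cup E)$ is thin for some thin $E\subset T_0$;
\item $\SAME(A,B)$ is $\EQ\bigl((Q\setminus N(A))\cup(Q'\cap N(B))\bigr)$.
\end{itemize}
Their intended meanings are $w(A)<M$, $w(A)\approx M$ and $w(A)\approx w(B)$. A frame is {\it good} if the following conditions hold.
\begin{itemize}
\item[(G1)] $\UP(T_i)$ holds for all $i$, and so do $\EQ(K)$, $\EQ(Q)$, $\EQ(Q')$.
\item[(G2)] $\SAME(K\setminus N(T_1\cup\ldots\cup T_{10}),T_1)$ holds.
\item[(G3)] For each equation $x_i=x_j$, $x_i+x_j=x_k$ or $x_i2^{-x_j}=x_k$ of the program, we have, respectively, $\SAME(T_i,T_j)$, $\SAME(T_i\cup T_j,T_k)$ or $\SAME(T_i\setminus N(T_j),T_k)$.
\item[(G4)] For each constraint $\Cov(x_i,x_k)$, there is $X\subset K\cup T_i$ with $T_i\setminus X\subset N(X\cap K)$ and $\SAME(X,T_k)$.
\end{itemize}
The sentence $\psi_0$ says that there are nine good frames with disjoint supports $W^1,\ldots,W^9$ such that both sets
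\begin{equation}\label{eq:nine}
W^*=W^1\cup\ldots\cup W^9\qquad\text{and}\qquad\bigl(N(W^1)\cap\ldots\cap N(W^9)\bigr)\setminus W^*
\end{equation}
are thin. We take nine frames in order to force one of them to have a small support.

\subsection{Small probabilities}

Let $I(d)$ be rejecting. We say that an event holds {\it with overwhelming probability} (w.o.p.) if it fails with probability at most $\exp(-\rho^{-1}M^{-C})$ for some constant $C$. Since $M=O(\log(1/p))$, it suffices to show that $\psi_0$ is false w.o.p.

For fixed disjoint sets $A_1,\ldots,A_9$ of size $\lceil d^{-1/10}/\rho\rceil$, the set $\bigcap N(A_i)\setminus\bigcup A_i$ has expected weight $\Theta(d^{1/10})$. There are $\exp(O(d^{-1/10}M/\rho))$ choices of these sets. By~(\ref{eq:ch}), w.o.p.\ this weight exceeds $16M$ for all of them. Together with Lemma~\ref{lm:thin}, this shows that w.o.p.\ both sets in~(\ref{eq:nine}) can be thin only if some support has weight at most $d^{-1/10}$.

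There are $\exp(O(d^{-1/10}M/\rho))$ frames with such a support. So it remains to prove that a fixed frame with $w(W)\le d^{-1/10}$ is w.o.p.\ not good, with $C$ independent of the frame.

Expose the edges meeting $W$. This determines $U$ and all $T_i$, and the graph on $[n]\setminus W$ is still binomial. By~(\ref{eq:ch}), w.o.p.\ $|U|\ge n/2$, and we assume this.

\medskip
{\it Measuring weights.} Apply Lemma~\ref{lm:thin} to the graph on $[n]\setminus W$. W.o.p.\ every $B\subset[n]\setminus W$ with thin $U\setminus(B\cup N(B))$ has weight at least $M-4\log M$. In particular, $\UP(A)$ implies $w(U\setminus N(A))\ge M/2$. For a fixed $A\subset T$ with $w(A)\ge M$, the last inequality has probability at most
\begin{equation}\label{eq:up}
\binom{n}{s}2^{-Ms}\le(2e/M)^{M/(2\rho)},\qquad s=\lceil M/(2\rho)\rceil.
\end{equation}
So if some $t_i\ge M$, then (G1) fails w.o.p. Assume that all $t_i<M$. Then $T$ has only $2^{O(M/\rho)}$ subsets. By~(\ref{eq:up}), w.o.p.\ $\UP(A)$ implies $w(A)<M$ for all $A\subset T$ at once.

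W.o.p.\ every thin subset of $T_0$ has weight at most $8\log M$. This is trivial if $t_0\le\log M$, and otherwise follows from Lemma~\ref{lm:thin} for the graph on $T_0$. Hence w.o.p., for all $A\subset T$,
\begin{equation}\label{eq:eq}
\EQ(A)\quad\Longrightarrow\quad M-12\log M\le w(A)<M.
\end{equation}
By (G1), we may assume that $K$, $Q$ and $Q'$ have weights in this range.

Next, w.o.p.\ for all $A\subset T\setminus(Q\cup Q')$,
$$
w(Q\setminus N(A))=M2^{-w(A)}+O(M^{0.51}),
$$
and likewise for $Q'$. Indeed, there are $\exp(O((\log M)^2/\rho))$ sets $A$ of weight at most $\log M+1$, and for each of them the estimate fails with probability $\exp(-\Omega(M^{0.02}/\rho))$. For a heavier $A$, pass to a subset with weight in $[\log M,\log M+1]$; this shows that $w(Q\setminus N(A))=O(M^{0.51})$, as required. By~(\ref{eq:eq}), $\SAME(A,B)$ now implies $|2^{-w(A)}-2^{-w(B)}|=O(M^{-0.49})$. So, for all $A,B\subset T\setminus(Q\cup Q')$,
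\begin{equation}\label{eq:same}
\SAME(A,B),\ \ \min\{w(A),w(B)\}\le0.2\log M\quad\Longrightarrow\quad|w(A)-w(B)|=O(M^{-0.29}).
\end{equation}

{\it Equations.} By~(\ref{eq:ch}), w.o.p.\ for all $i\ne j$,
\begin{equation}\label{eq:filter}
\begin{gathered}
w(T_i\setminus N(T_j))=t_i2^{-t_j}+O(1/M),\\
w(K\setminus N(T_1\cup\ldots\cup T_{10}))=w(K)2^{-t_1-\ldots-t_{10}}+O(1/M).
\end{gathered}
\end{equation}
Suppose that all the above events hold and the frame is good. Put $h=t_1$. If $h>0.11\log M$, then (G3) and~(\ref{eq:same}) give $t_i\ge0.11\log M-o(1)$ for $1\le i\le10$. The first set in (G2) then has weight $o(1)$, so $h=o(1)$, a contradiction. Therefore $h\le0.11\log M$, and $t_i=h+o(1)$ for $1\le i\le10$. Now (G2) gives $h=(1+o(1))M2^{-10h}+o(1)$, whence $h2^{10h}=(1+o(1))M$.

The equations $x_i+x_j=x_1$ show that $t_i\le h+1$ for all $i\in[m]$. By (G3), (\ref{eq:same}) and~(\ref{eq:filter}), the numbers $t_1,\ldots,t_m$ satisfy all equations of the program up to $M^{-1/4}$.

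\medskip
{\it Covering constraints.} The numbers $t_i$ are determined by the exposed edges, and by the above we may assume that $h=\Theta(\log M)$. Consider a constraint $\Cov(x_i,x_k)$, and put $S=T_i$, $\lambda=t_i$. It suffices to verify~(\ref{eq:approx}) for the least $j$ that satisfies its hypothesis, if there is one. Then $|S|p\le\lambda\le1$.

For $v\in K$, let $Y_v$ be the number of neighbors of $v$ in $S$ if this number exceeds $j$, and let $Y_v=0$ otherwise. These variables are independent, and
$$
\E e^{Y_v}\le1+\sum_{s>j}\frac{(e\lambda)^s}{s!}\le1+e^e\lambda^{j+1}.
$$
As $|K|\le M/\rho$ and $M\lambda^j\le h^{-2}$, Markov's inequality gives
$$
\Pp\Bigl(\sum_{v\in K}Y_v\ge|S|/h\Bigr)\le\exp\left(\frac{\lambda}{\rho}\left(\frac{e^e}{h^2}-\frac1h\right)\right)\le\exp\left(-\frac{1}{2\rho hM}\right).
$$
So w.o.p.\ every $X$ as in (G4) satisfies $|S|\le j|X|+|S|/h$. By~(\ref{eq:same}), this yields $t_k\ge(1-1/h)\lambda/j-M^{-1/4}$.

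We have shown that, w.o.p., if the frame is good then $(t_1,\ldots,t_m)$ is an approximate solution. By Lemma~\ref{lm:prog} there is none. This proves Proposition~\ref{pr:core}(a).

\subsection{Large probabilities}\label{sec:large}

Let $I(d)$ be accepting, and take an exact solution $x_1,\ldots,x_m$, with $h=x_1$. Put $x_0=x_{m+1}=x_{m+2}=x_{m+3}=\Lambda$. Fix nine frames with disjoint supports, each with
$$
|W_{i,j}|=\lfloor(x_i/d)^{1/8}/p\rfloor.
$$
The set $W^*$ has weight $O((M/d)^{1/8})=o(1)$. The second set in~(\ref{eq:nine}) has expected weight $O(d(M/d)^{9/8})=o(1)$ and is determined by the edges meeting $W^*$. So a.a.s.\ both are thin. It remains to show that each single frame is a.a.s.\ good. We expose the edges in four rounds.

\medskip
{\it Edges meeting $W$.} We have $1-q^{|W_{i,j}|}=(x_i/d)^{1/8}+O(d^{-1/5})$. Hence $\E t_i=x_i+O(d^{-1/20})$. By~(\ref{eq:ch}), a.a.s.\ $t_i=x_i+O(M^{-2})$ for all $i$, and $|U|\ge n/2$.

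\medskip
{\it Edges inside $T\setminus(Q\cup Q')$.} A.a.s.\ (\ref{eq:filter}) holds. By a theorem of Frieze~\cite{Frieze}, if $p\to0$ and $sp\to\infty$, then a.a.s.\ $G(s,p)$ has an independent set of size $(2-o(1))\ln(sp)/p$. Apply this to two halves of $T_0$. We get a thin set $E\subset T_0$ of weight at least $3\log M$.

Consider a constraint $\Cov(x_i,x_k)$. Put $S=T_i$, $\lambda=x_i$, and take $j$ from~(\ref{eq:exact}). Let $S'\subset S$ have size $s=\lceil|S|/h^2\rceil$. Then $sp\ge\lambda/(2h^2)$, and in particular $s\ge j$. A vertex of $K$ has exactly $j$ neighbors in $S'$ with probability at least
$$
(sp/j)^jq^s\ge\frac12\left(\frac{\lambda}{2jh^2}\right)^j.
$$
Since $|K|\ge M/(2\rho)$ and $M\lambda^{j-1}\ge h^{3j}$, the probability that some $S'$ has no such vertex is at most
$$
2^{|S|}\exp\left(-\frac{\lambda}{4\rho}\left(\frac{h}{2j}\right)^j\right)=o(1).
$$
So a.a.s.\ we can choose vertices of $K$ one by one, each covering at least $j$ new vertices of $S$, until fewer than $s$ vertices are uncovered. Let $X$ consist of the chosen vertices and the uncovered ones. Then $w(X)\le(1/j+h^{-2})w(S)\le x_k$. Add vertices of $K$ to $X$ until $w(X)=x_k+O(\rho)$.

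At this point, each pair $(A,B)$ to which $\SAME$ is applied in (G2)--(G4) is determined, and $|w(A)-w(B)|=O(1/M)$.

\medskip
{\it The other edges inside $T$.} By~(\ref{eq:ch}), a.a.s.\ $(Q\setminus N(A))\cup(Q'\cap N(B))$ has weight $\Lambda+O(1)$ for each of these pairs.

\medskip
{\it The remaining edges.} Let $F\subset T$ be determined by the earlier rounds, with $w(F)\le\Lambda+O(1)$. The set $B=U\setminus N(F)$ has expected weight $\Omega(M^2)$, so a.a.s.\ $w(B)\ge2M$. Given such a $B$, the set $U\setminus(B\cup N(B))$ has expected weight at most $1/d$. The edges inside it are not exposed, so a.a.s.\ it is thin. This is $\UP(F)$.

If, moreover, $F\cap T_0=\varnothing$ and $w(F)=\Lambda+O(1)$, then $U\setminus N(F\cup E)$ has expected weight $O(1/M)$, and a.a.s.\ it is thin as well. This gives $\EQ(F)$.

Only boundedly many sets $F$ occur in (G1)--(G4), so a.a.s.\ the frame is good. Proposition~\ref{pr:core} is proved.

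\subsection{Passing to a subgraph}\label{sec:sub}

The sentence $\psi$ says that there are sets $Z$ and $J$ such that $|J|\le4$, $C(Z\cup J)=\varnothing$, the set $C(Z)$ is thick, and the graph induced on $C(Z)$ satisfies $\psi_0$.

\begin{proposition}\label{pr:sparse}
Let $p\le L^{-3}$ and $np\to\infty$. Then $\psi$ is a.a.s.\ false if the interval $[\log^{(c+2)}(np),np]$ is rejecting, and a.a.s.\ true if it is accepting.
\end{proposition}

\begin{proof}
Call $Z$ {\it regular} if $|C(Z)|\le p^{-6}$ and $d':=w(C(Z))\ge M/2$. For a fixed $Z$, this depends only on the edges meeting $Z$. Given these edges, the graph on $C(Z)$ is binomial. If $Z$ is regular, Proposition~\ref{pr:core} applies to this graph, and $I(d')\subset[\log^{(c+2)}(np),np]$.

Suppose that the interval is rejecting. By Lemmas~\ref{lm:thin} and~\ref{lm:cell}, a.a.s.\ all witnesses $Z,J$ for $\psi$ satisfy
$$
|Z|\le L,\qquad d'\ge M/2,\qquad np^{|Z|+4}\le2L^3,\qquad|C(Z)|\le4L^3p^{-4}+L^3\le p^{-6}.
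$$
Hence $\Pp(G(n,p)\models\psi)\le o(1)+\exp(O(L^2)-p^{-0.9})=o(1)$.

Suppose that it is accepting. If $n\le p^{-3}$, take $Z=\varnothing$. Otherwise fix $Z$ with $p^{-2}<np^{|Z|}\le p^{-3}$; then a.a.s.\ $C(Z)$ is thick by Lemma~\ref{lm:cell}(b). In both cases $Z$ is a.a.s.\ regular. For a fixed set $J$ of four other vertices, $\E|C(Z\cup J)|\le p\to0$. It remains to apply Proposition~\ref{pr:core}(b).
\end{proof}

\section{Separating the ranges}\label{sec:tests}

Here we define the remaining three parts of~(\ref{eq:sentence}).
\begin{itemize}
\item $\SIDE$ says that $C(A)=\varnothing$ for some thin set $A$.
\item $\LOW$ says that either some $50$ vertices have no common neighbor, or there are disjoint sets $Z,J,Z_0,\ldots,Z_{32}$ with $|J|=28$ such that all $C(Z_i)$ are empty, $C(Z)\cap N(Z_1)\cap\ldots\cap N(Z_{32})$ is empty, and $C(Z\cup J)\setminus N(Z_0)$ contains $100$ disjoint thick sets.
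\item $\HIGH$ says that there are disjoint sets $Z,J,Z_0,\ldots,Z_{200}$ with $|J|=200$ such that $C(Z\cup J)\setminus N(Z_0)$ is empty, while $C(Z_0\cup\ldots\cup Z_{200})$ and $C(Z)\cap N(Z_1)\cap\ldots\cap N(Z_{200})$ are thick.
\end{itemize}

\begin{lemma}\label{lm:tests}
\begin{itemize}
\item[(a)] $\SIDE$ is a.a.s.\ true if $p\le1/2$, and a.a.s.\ false if $p\ge0.9$.
\item[(b)] $\LOW$ is a.a.s.\ true if $p\le L^{-40}$, and a.a.s.\ false if $L^{-3}\le p\le0.9$.
\item[(c)] $\HIGH$ is a.a.s.\ true if $L^{-40}\le p\le1/2$, and a.a.s.\ false if $p\le L^{-300}$ and $np\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The property is preserved by deleting edges, so it suffices to consider $p=1/2$ and $p=0.9$. For $p=1/2$, a.a.s.\ each half of $[n]$ contains an independent set of size $\lceil1.5\log n\rceil$. Choose these two sets before exposing the edges between the halves. A.a.s.\ neither has a common neighbor in the other half, so their union is a witness. For $p=0.9$, the first moment bound shows that a.a.s.\ all independent sets have size at most $L$. By Lemma~\ref{lm:cell}(a), a.a.s.\ every set of at most $2L$ vertices has a common neighbor.

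For (b) and (c), we note that, for fixed $r$ and any $s\ge L^{2/3}$,
\begin{equation}\label{eq:ratio}
p^rq^{s/2}=O\bigl(L^{-r/2}(1-q^s)^r\bigr).
\end{equation}
Indeed, if $p\ge L^{-1/2}$, then $p\le1-q^s$ and $q^{s/2}\le\exp(-L^{1/6}/2)$. Otherwise, $1-q^s\ge\frac12\min\{1,sp\}\ge pL^{1/2}/2$.

(b) Let $p\le L^{-40}$. If $p\le n^{-1/45}$, then $50$ fixed vertices a.a.s.\ have no common neighbor. Otherwise, fix the sets so that $|Z_i|=\lceil L\rceil$ and $p^{-2}<np^{|Z|+28}\le p^{-3}$. A.a.s.\ their union is independent and all $C(Z_i)$ are empty. The expected size of $C(Z)\cap N(Z_1)\cap\ldots\cap N(Z_{32})$ is at most $p\lceil L\rceil^{32}=o(1)$. A.a.s.\ $C(Z\cup J)\setminus N(Z_0)$ has at least $p^{-2}/2$ vertices outside the fixed sets. Split them into $100$ almost equal parts, and then expose the edges that avoid the fixed sets. A.a.s.\ each part dominates all other vertices outside the fixed sets, and so is thick.

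Now let $L^{-3}\le p\le0.9$, and assume the conclusions of Lemma~\ref{lm:thin} (with $U=[n]$) and Lemma~\ref{lm:cell}(a). Put $s=\lfloor L/(2b)\rfloor$, where $b=\ln(1/p)$. Any $s$ vertices have a common neighbor. So the first alternative in $\LOW$ fails, and in the second all $|Z_i|>s$. Shrink each $Z_i$ to size $s$; this preserves the last two conditions.

Let $z$ be the least integer with $np^z(1-q^s)^{32}\le2L^3$. Then $z\le L/b+1$, and $|Z|\ge z$ by Lemma~\ref{lm:cell}(a). Shrink $Z$ to size $z$; this preserves the last condition. By~(\ref{eq:ratio}),
$$
np^{z+28}q^{s/2}=O(L^3p^{-4}L^{-16})=o(1).
$$
Thick sets have weight at least $0.9M$, while $w(Z_0)\le12M$. So $C(Z\cup J)\setminus N(Z_0)$ contains a set $Y$ of $y=\lceil50M/\rho\rceil$ vertices outside $Z_0$. The expected number of such triples $(Z\cup J,Z_0,Y)$ is at most
$$
n^{z+28+s}\bigl(np^{z+28}q^s\bigr)^y\le n^{4s}q^{sy/2}\le n^{4s}d^{-25s}=o(1).
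$$

(c) Write $F=C(Z)\cap N(Z_1)\cap\ldots\cap N(Z_{200})$. Let $L^{-40}\le p\le1/2$. Fix the sets so that $|Z_i|=s=\lceil L^{2/3}\rceil$ and
$$
L^2/p\le\mu(F)=np^{|Z|}(1-q^s)^{200}<L^2/p^2.
$$
By Lemma~\ref{lm:cell}(b), both required sets are a.a.s.\ thick. By~(\ref{eq:ratio}), the expected size of $C(Z\cup J)\setminus N(Z_0)$ is at most $np^{|Z|+200}q^{s-1}=O(L^{-100}\mu(F))=o(1)$.

Finally, let $p\le L^{-300}$ and $np\to\infty$. By Lemma~\ref{lm:cell}(c), a.a.s.\ in any witness the sets $Z$ and $Z_i$ have size at most $L$. Since $C(Z\cup J)\setminus N(Z_0)$ is empty, Lemma~\ref{lm:cell}(a) gives $np^{|Z|+200}=O(L^3)$. The same lemma then gives
$$
|F|\le2np^{|Z|}(Lp)^{200}+L^3=O(L^{203})<1/p,
$$
so $F$ is not thick.
\end{proof}

\section{Sequences of small and large probabilities}\label{sec:final}

Theorem~\ref{th:any} follows from Proposition~\ref{pr:sparse}: take those $n$ for which $[\log^{(c+2+j)}n,n]$ is rejecting, and those for which it is accepting.

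We turn to Theorem~\ref{th:main}. A monotone sequence has a limit $p_0$. Since $\varphi$ is invariant under passing to the complement graph, we may assume that $p\le1/2$ for all large $n$.

\subsection{Zero limit}

Let $p_0=0$. Then $p$ is non-increasing, so $np$ grows by at most $1$ when $n$ grows by $1$. By Lemma~\ref{lm:tests}(a), a.a.s.\ $\SIDE$ is true and $\overline{\varphi_0}$ is false.

For a large $x$, let $n_2$ be the least $n$ with $np\ge2^x$. Let $n_1$ be the least integer such that $np\ge x$ throughout $[n_1,n_2]$. Then $n_1\ge x$, $n_1p(n_1)\le x+1$, and $x\le np\le2^x+1$ on $[n_1,n_2]$.

Suppose that $p>L^{-300}$ throughout $[n_1,n_2]$. Then $\kappa=O(\ln x)$ at $n_1$, and $\kappa\ge\sqrt{\ln n_2}\ge\sqrt{x/2}$ at $n_2$. By~(\ref{eq:kappa}), $\kappa(n,p)$ is increasing in $p$ for $p\le2/\ell$, and
$$
\kappa(n+1,p(n+1))\le\kappa(n+1,p(n))\le\kappa(n,p(n))+10/n.
$$
So $\kappa$ rises by an unbounded amount in upward steps of size $o(1)$. Hence, in this case, $[n_1,n_2]$ contains both an $n$ with $\lceil\kappa\rceil-\kappa\le\eta$ and an $n$ with $\|\kappa\|\ge0.1$.

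First let $x\to\infty$ so that $[\log^{(c+2)}x,2^x+1]$ is accepting. If $p\le L^{-40}$ for some $n\in[n_1,n_2]$, choose this $n$. Then $\LOW\wedge\psi$ is a.a.s.\ true by Lemma~\ref{lm:tests} and Proposition~\ref{pr:sparse}. Otherwise, choose $n\in[n_1,n_2]$ with $\lceil\kappa\rceil-\kappa\le\eta$. Then $\HIGH\wedge\chi$ is a.a.s.\ true by Lemma~\ref{lm:tests} and Proposition~\ref{pr:dense}. Along the chosen $n$, the probability of $\varphi$ tends to $1$.

Next let $x\to\infty$ so that this interval is rejecting. For any choice of $n\in[n_1,n_2]$, the sentence $\LOW\wedge\psi$ is a.a.s.\ false: $\psi$ fails when $p\le L^{-3}$, and $\LOW$ fails otherwise. If $p\le L^{-300}$ for some $n\in[n_1,n_2]$, choose this $n$; then $\HIGH$ is a.a.s.\ false. Otherwise, choose $n\in[n_1,n_2]$ with $\|\kappa\|\ge0.1$; then $\chi$ is a.a.s.\ false. Along the chosen $n$, the probability of $\varphi$ tends to $0$.

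\subsection{Positive limit}

Let $0<p_0\le1/2$. Put $\kappa=\kappa(n,p)$ and $\bar\kappa=\kappa(n,1-p)$. By Lemma~\ref{lm:tests} and Proposition~\ref{pr:dense}, $\varphi$ is a.a.s.\ true if $\lceil\kappa\rceil-\kappa\le\eta$, and a.a.s.\ false if $\|\kappa\|\ge0.1$ and $\|\bar\kappa\|\ge0.1$.

Fix a large constant $B$, and let $v_i$ be the oscillation of $p$ on the block $\{n:Bi\le\ln n<B(i+1)\}$. By monotonicity, $\sum v_i<\infty$. So $iv_i\to0$ along a subsequence. On these blocks, (\ref{eq:kappa}) gives, with $u=\ln n-Bi$,
$$
\kappa=a_i+\frac{u}{\ln(1/p_0)}+o(1),\qquad\bar\kappa=\bar a_i+\frac{u}{\ln(1/(1-p_0))}+o(1),
$$
where $a_i$ and $\bar a_i$ depend only on $i$. The values of $u$ are $o(1)$-dense in $[0,B]$. So, for large $B$ and $i$, each of these blocks contains an $n$ with $\lceil\kappa\rceil-\kappa\le\eta$.

The set of $u\in[0,B]$ at which at least one of the two linear functions is within $0.2$ of an integer has measure at most $0.8B+O(1)<B$, where the constant depends only on $p_0$. So each of these blocks also contains an $n$ with $\|\kappa\|\ge0.1$ and $\|\bar\kappa\|\ge0.1$. Theorem~\ref{th:main} is proved.

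\subsection{Final steps}

It remains to prove Corollary~\ref{cor}. We use the standard results on small subgraphs and small components of $G(n,p)$; see~\cite{Janson}. Clearly, (iii) implies (i).

Assume (i). By Theorem~\ref{th:main}, $np$ is bounded. Containing a fixed subgraph is an EMSO(FO$^2$) property, as its vertices can be named by singletons. If $np\to a>0$ along a subsequence, then along it the probability of containing a triangle tends to $1-e^{-a^3/6}\in(0,1)$. So $np\to0$. Along a subsequence on which $n^kp^{k-1}$ tends to $0$, to a positive constant or to $\infty$, the probability of containing a path on $k$ vertices tends, respectively, to $0$, to a number in $(0,1)$ or to $1$. This gives (ii).

Assume (ii). We follow the argument of Ostrovsky and Zhukovskii~\cite{OZ}. Let $\mathcal T$ be the family of trees whose order $k$ satisfies $n^kp^{k-1}\to\infty$. A.a.s.\ all components of $G(n,p)$ belong to $\mathcal T$, and the number of components isomorphic to any fixed member of $\mathcal T$ tends to infinity in probability. Call two graphs equivalent if they satisfy the same MSO sentences of quantifier depth at most $r$. This relation has finitely many classes and is compatible with disjoint unions. Moreover, there is $s=s(r)$ such that the disjoint union of $s$ copies of any graph is equivalent to the union of any larger number of its copies (see~\cite[Sections 2 and 4.1]{OZ}). A.a.s.\ every class that meets $\mathcal T$ is represented by at least $s$ components, and no other class is represented. Hence $G(n,p)$ a.a.s.\ lies in one fixed class, which proves (iii).

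\end{document}
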